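# A short proof that list decoding implies symmetric channel decoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kougang-Yombi and Hązła proved that a code with list decoding radius $p$ and sufficiently large minimum distance has vanishing error probability on every symmetric channel with crossover probability below $p$. We give a half-page proof of their theorem, under a weaker distance assumption. The proof splits the coordinates into a constant number of blocks and applies the AM–GM and Markov inequalities. It also gives a finite-length bound that does not depend on the alphabet size.

By a separate argument, we shorten the derivation of their two theorems on symmetric channel decoding of linear codes from Samorodnitsky's inequality.

## 1 Introduction

### 1.1 From list decoding to symmetric channels

Let $\mathcal C\subseteq\Sigma^n$ be a code over an alphabet of size $q\ge2$. We write $\Delta$ for the Hamming distance and $d(\mathcal C)$ for the minimum distance. The resilience of $\mathcal C$ can be measured against adversarial or random noise. For adversarial noise, call $\mathcal C$ *$(p,L)$-list decodable* if no Hamming ball of radius $pn$ contains more than $L$ codewords. For random noise, consider the *symmetric channel* $\mathrm{qSC}_p$, which replaces each symbol, independently with probability $p$, by a uniformly random different symbol. Let $P_B(\mathcal C,\mathrm{qSC}_p)$ be the block error probability of MAP decoding, maximized over the transmitted codeword.

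Pernice, Sprumont, and Wootters [PSW25] showed that the first kind of resilience implies the second for linear codes of large enough distance. They did so by extending the sharp threshold theorem of Tillich and Zémor [TZ00] to all finite fields, which requires an isoperimetric inequality. Kougang-Yombi and Hązła [KH26, Theorem 1] then removed the linearity assumption. We prove their theorem in the following form.

**Theorem 1.** *Let $0<p\le 1-1/q$. Let $\{\mathcal C_n\}_n$ be a family of $(p,L)$-list decodable $q$-ary codes, where $L=L(n)$ and $d(\mathcal C_n)=\omega(\log(2L))$. Then, for every $0\le p'<p$,*
$$\lim_{n\to\infty}P_B(\mathcal C_n,\mathrm{qSC}_{p'})=0 .$$

The statement in [KH26] makes the stronger assumption $d(\mathcal C_n)=\omega(\log(nL))$. Its proof bounds the weight distribution by double counting and inserts the result into Poltyrev's bound [Pol94]. This calls for matching estimates on the intersections of Hamming balls and of Hamming spheres. For $q\ge3$, their common exponent is the value of an optimization problem. That problem is analyzed with Lagrange multipliers to obtain the necessary continuity and strict monotonicity properties.

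Our proof needs neither these estimates nor a sharp threshold theorem, and it treats all alphabets at once. Let $Z(p')<1$ be the Bhattacharyya coefficient of $\mathrm{qSC}_{p'}$, defined in Section 2. The classical union bound gives $P_B\le|\mathcal C|\,Z(p')^{d}$. We show that, up to a binomial tail, $|\mathcal C|$ can be replaced by $L$ at the cost of a constant factor in the exponent.

**Theorem 2.** *Let $\mathcal C\subseteq\Sigma^n$ be $(p,L)$-list decodable with minimum distance $d$, and let $0<p'<1-1/q$. Then, for every integer $k\ge1$,*
$$P_B(\mathcal C,\mathrm{qSC}_{p'})\le \Pr\big[\mathrm{Bin}(n,p')>pn-\lceil n/k\rceil\big]+L\cdot Z(p')^{d/k}. \tag{1}$$

One would like to take a union bound over only the $L$ codewords near the received word. The obstacle is that this list depends on the noise. We therefore split the coordinates into $k$ blocks and form $k$ lists, the $j$-th without looking at the noise in block $j$. When the number of errors is typical, a codeword that causes a decoding error lies on all $k$ lists. It must also fit the received word unusually well on some block $j$. This is unlikely for every member of the $j$-th list, because that list is independent of the noise in block $j$.

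The closest earlier argument we know is the sprinkling proof for the *erasure* channel in [PSW25], which is adapted in [KH26]. It also fixes a list first and then eliminates the wrong candidates with fresh randomness. Holding out each block in turn is the familiar device of cross-validation, used for example in community detection [MNS15]. Averaging held-out likelihood ratios and applying Markov's inequality appears in statistics in [WRB20].

Theorem 2 also gives a bound that does not involve $q$, and so applies to growing alphabets.

**Corollary 3.** *Let $\mathcal C$ be as in Theorem 2, let $0<p'<p\le1-1/q$, and put $\varepsilon:=p-p'$. If $n\ge4/\varepsilon$, then*
$$P_B(\mathcal C,\mathrm{qSC}_{p'})\le e^{-\varepsilon^2n/2}+L\,e^{-\varepsilon^3d/10}.$$

### 1.2 From minimum distance and erasures to symmetric channels

The second part of [KH26] concerns linear codes of relative distance $\delta$, and it relies on the same intersection estimates. These can be avoided there as well. This part of our paper is independent of Theorem 1.

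To state the result, let
$$H_q(\beta):=-(1-\beta)\log_q(1-\beta)-\beta\log_q\frac{\beta}{q-1},\qquad \tilde H_q(\zeta):=-(1-\zeta)\log_q\frac{1-\zeta}{2}-\zeta\log_q\frac{\zeta}{q-2}.$$
For $q=2$ we allow only $\zeta=0$, with $\tilde H_2(0)=1$.

**Definition 4** ([KH26, Definitions 4 and 5])**.** For $0<\delta<1$ and $\delta/2\le p\le1-1/q$, let
$$M(\delta,p):=\sup\Big\{\delta\tilde H_q(\zeta)+(1-\delta)H_q(\beta)\;:\;\zeta,\beta\in[0,1],\ \delta\,\tfrac{1+\zeta}{2}+(1-\delta)\beta\le p\Big\}.$$
For $0<\lambda\le1$, put $\tau:=\frac{q^\lambda-1}{q-1}$ and
$$p_*(\lambda,\delta):=\inf\big\{\delta/2\le p\le1-1/q\;:\;H_q(p)-M(\delta,p)\le-\delta\log_q\tau\big\}.$$

For $q=2$ the supremum is attained at $\beta=\frac{p-\delta/2}{1-\delta}$, which gives the closed form used in [KH26]. The choice $\zeta=1-2/q$, $\beta=1-1/q$ shows that the set defining $p_*$ contains $1-1/q$.

Let $\mathrm{qEC}_\lambda$ be the channel that erases each symbol independently with probability $\lambda$. Let $P_b$ be the symbol-MAP error probability, averaged over the coordinates and maximized over the codewords.

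**Theorem 5** ([KH26, Theorems 6 and 7])**.** *Let $0<\delta<1$, and let $\mathcal C_n\subseteq\mathbb F_q^n$ be linear codes with $d(\mathcal C_n)\ge\delta n$. Assume that either*

*(a) $0<\lambda<1$ and $P_b(\mathcal C_n,\mathrm{qEC}_\lambda)\to0$, or*

*(b) $\delta\le1-1/q$ and $\lambda=\frac{q\delta}{q-1}$.*

*Then $P_B(\mathcal C_n,\mathrm{qSC}_p)\to0$ for every $p<p_*(\lambda,\delta)$.*

Case (b) is the bound that [KH26] found numerically to exceed the Johnson radius for $q\ge4$ and large $\delta$. As in [KH26], the proof of Theorem 5 starts from a known weight distribution inequality, stated below as Theorem 6. Our simplification is in the remaining steps: we apply the plain union bound at a different crossover probability and then change measure. This is an instance of the tilting method that goes back to Gallager [Gal63]; see [SS06] for a survey.

**Outline of the paper.** Section 2 fixes notation. Section 3 proves Theorems 1 and 2 and Corollary 3. Section 4 proves Theorem 5.

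## 2 Preliminaries

All codes have at least two codewords. For $I\subseteq[n]$, we write $x_I$ for the restriction of $x$ to $I$.

Fix a crossover probability $0<s<1-1/q$ and let
$$a:=1-s,\qquad b:=\frac{s}{q-1},$$
so that $a>b>0$ and $a+(q-1)b=1$. The channel $\mathrm{qSC}_s$ has transition probabilities $W_s(v|u)=a$ for $v=u$ and $W_s(v|u)=b$ otherwise. For words, let $W_s(y|x):=\prod_iW_s(y_i|x_i)$. This is a strictly decreasing function of $\Delta(x,y)$.

**MAP decoding.** Let $x\in\mathcal C$ be the transmitted codeword and $Y$ the received word. The MAP decoder for the uniform prior returns a codeword $z$ maximizing $W_s(Y|z)$. Call a codeword $z\ne x$ a *rival* if $\Delta(Y,z)\le\Delta(Y,x)$. However ties are broken, the decoder can fail only if a rival exists.

**Bhattacharyya coefficient.** For any two symbols $u\ne u'$,
$$Z(s):=\sum_{v\in\Sigma}\sqrt{W_s(v|u)W_s(v|u')}=2\sqrt{ab}+(q-2)b=1-(\sqrt a-\sqrt b)^2 .$$
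In particular, $0<Z(s)<1$. For $z\in\Sigma^n$ and $I\subseteq[n]$, let
$$B_I(z):=\prod_{i\in I}\sqrt{\frac{W_s(Y_i|z_i)}{W_s(Y_i|x_i)}} .$$
The factors are independent. The $i$-th factor equals $1$ if $z_i=x_i$, and has mean $Z(s)$ otherwise. Also, a rival satisfies $W_s(Y|z)\ge W_s(Y|x)$. Hence
$$\mathbb E\,B_I(z)=Z(s)^{\Delta(x_I,z_I)},\qquad\text{and}\qquad B_{[n]}(z)\ge1\ \text{ whenever $z$ is a rival.}\tag{2}$$

## 3 Proof of Theorem 1

### 3.1 A union bound over lists

*Proof of Theorem 2.* Transmit $x\in\mathcal C$ over $\mathrm{qSC}_{p'}$ and write $Z:=Z(p')$. Partition $[n]$ into blocks $I_1,\dots,I_k$, possibly empty, of size at most $\lceil n/k\rceil$. Let $Y^{(j)}$ be the word that agrees with $x$ on $I_j$ and with $Y$ elsewhere. Define
$$\mathcal L_j:=\{z\in\mathcal C:\Delta(Y^{(j)},z)\le pn\},\qquad R_j(z):=\frac{B_{I_j}(z)}{\mathbb E\,B_{I_j}(z)},\qquad T:=\frac1k\sum_{j=1}^k\sum_{z\in\mathcal L_j}R_j(z).$$

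The list $\mathcal L_j$ has at most $L$ elements and depends only on the coordinates of $Y$ outside $I_j$. For fixed $z$, the variable $R_j(z)$ is positive, has mean $1$, and depends only on the coordinates inside $I_j$. By independence,
$$\mathbb E\,T=\frac1k\sum_{j=1}^k\sum_{z\in\mathcal C}\Pr[z\in\mathcal L_j]=\frac1k\sum_{j=1}^k\mathbb E\,|\mathcal L_j|\le L .$$

Now suppose that $\Delta(Y,x)\le pn-\lceil n/k\rceil$ and that a rival $z$ exists. For every $j$,
$$\Delta(Y^{(j)},z)\le|I_j|+\Delta(Y,z)\le\lceil n/k\rceil+\Delta(Y,x)\le pn,$$
so $z$ lies on all $k$ lists. By the AM–GM inequality and (2),
$$T\ge\frac1k\sum_{j=1}^kR_j(z)\ge\Big(\prod_{j=1}^kR_j(z)\Big)^{1/k}=\Big(\frac{B_{[n]}(z)}{Z^{\Delta(x,z)}}\Big)^{1/k}\ge Z^{-d/k}.$$

Thus a decoding error implies that $\Delta(Y,x)>pn-\lceil n/k\rceil$ or that $T\ge Z^{-d/k}$. The distance $\Delta(Y,x)$ has distribution $\mathrm{Bin}(n,p')$. By Markov's inequality, the second event has probability at most $LZ^{d/k}$. Since $x$ was arbitrary, (1) follows. ∎

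### 3.2 Proof of Theorem 1

The case $p'=0$ is trivial. Otherwise, fix an integer $k$ with $1/k<p-p'$ and apply Theorem 2. The first term of (1) tends to $0$ by the law of large numbers. The second term tends to $0$ because $Z(p')^{1/k}$ is a constant smaller than $1$ and $d(\mathcal C_n)=\omega(\log(2L))$. ∎

### 3.3 Proof of Corollary 3

Take $k:=\lceil4/\varepsilon\rceil\le5/\varepsilon$. Then $\lceil n/k\rceil\le\varepsilon n/4+1\le\varepsilon n/2$. By Hoeffding's inequality, the first term of (1) is at most
$$\Pr[\mathrm{Bin}(n,p')>p'n+\varepsilon n/2]\le e^{-\varepsilon^2n/2}.$$
For $s=p'$ we have $a-b=\frac{q}{q-1}\big(1-\frac1q-p'\big)\ge\varepsilon$ and $(\sqrt a+\sqrt b)^2\le2(a+b)\le2$. Therefore
$$1-Z(p')=\frac{(a-b)^2}{(\sqrt a+\sqrt b)^2}\ge\frac{\varepsilon^2}{2},$$
and so $Z(p')^{d/k}\le e^{-\varepsilon^2d/(2k)}\le e^{-\varepsilon^3d/10}$. ∎

## 4 Proof of Theorem 5

### 4.1 Bounding the weight distribution

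For a linear code, let $A_w$ be the number of codewords of weight $w$. This is also the number of codewords at distance $w$ from any given codeword. We use the following result, whose binary case comes from [Sam19, HSS21].

**Theorem 6** ([AHO25, Theorem 39])**.** *Let $\mathcal C\subseteq\mathbb F_q^n$ be a linear code, $0\le\lambda\le1$, and $\tau=\frac{q^\lambda-1}{q-1}$. Let $X$ be uniform in $\mathcal C$, and let $X'$ be the output of $\mathrm{qEC}_\lambda$ on input $X$. Then, with entropy measured in bits,*
$$\sum_{w=0}^nA_w\tau^w\le2^{H(X|X')}.$$

**Lemma 7.** *In both cases of Theorem 5, $\sum_wA_w\tau^w\le q^{o(n)}$.*

*Proof.* Let $S$ be the set of erased coordinates. Let $V$ be the subspace of codewords supported within $S$, and put $K:=\dim V$. Given $X'$, the codeword $X$ is uniform on a coset of $V$, so $H(X|X')=(\log_2q)\,\mathbb E K$. By Theorem 6, it suffices to show that $\mathbb EK=o(n)$.

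(a) There are at least $K$ coordinates on which $V$ is not identically zero. On each of them, $X_i$ is uniform given $X'$, so any guess of $X_i$ is wrong with probability at least $1/2$. Hence $\mathbb EK\le2nP_b(\mathcal C_n,\mathrm{qEC}_\lambda)=o(n)$.

(b) The Griesmer bound [Gri60, SS65] states that a linear code of dimension $K\ge1$ and distance $d$ has length at least $\sum_{i=0}^{K-1}\lceil d/q^i\rceil$. Let $\ell:=\lceil\log_qn\rceil$. If $K>\ell$, then applying this bound to $V$, viewed as a code of length $|S|$, gives
$$|S|\ge\sum_{i=0}^{\ell-1}\frac{\delta n}{q^i}+(K-\ell)=\lambda n(1-q^{-\ell})+K-\ell\ge\lambda n-1+K-\ell .$$
So in all cases $K\le\ell+1+\big||S|-\lambda n\big|$. Since $|S|$ has distribution $\mathrm{Bin}(n,\lambda)$, we get $\mathbb EK=O(\sqrt n)$. ∎

### 4.2 An auxiliary crossover probability

Let $D(p\|s):=p\log_q\frac ps+(1-p)\log_q\frac{1-p}{1-s}\ge0$ be the Kullback–Leibler divergence. The only property of $M$ that we need comes from evaluating it at one feasible point.

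**Lemma 8.** *For every $\delta/2<p<1-1/q$ there is $0<s<1-1/q$ such that*
$$M(\delta,p)\ge H_q(p)+D(p\|s)+\delta\log_qZ(s).$$

*Proof.* With $a,b$ as in Section 2, let $\zeta=\zeta(s):=(q-2)b/Z(s)$. This function of $s$ is continuous. It tends to $0$ as $s\to0$, and to $1-2/q$ as $s\to1-1/q$. By the intermediate value theorem, we can choose $s$ with
$$\delta\,\frac{1+\zeta}{2}+(1-\delta)s=p.$$
Then $(\zeta,s)$ is feasible in the definition of $M(\delta,p)$. Since $\frac{1-\zeta}{2}=\sqrt{ab}/Z(s)$, we have, for every $q\ge2$,
$$\tilde H_q(\zeta)=\log_qZ(s)-\frac{1-\zeta}{2}\log_qa-\frac{1+\zeta}{2}\log_qb,\qquad H_q(s)=-(1-s)\log_qa-s\log_qb .$$
Adding these with weights $\delta$ and $1-\delta$ gives
$$M(\delta,p)\ge\delta\log_qZ(s)-(1-p)\log_qa-p\log_qb=\delta\log_qZ(s)+H_q(p)+D(p\|s).\qquad∎$$

### 4.3 Proof of Theorem 5

Fix a transmitted codeword $x$, and let $\mathcal E$ be the event that a rival exists. Write $\Pr_p$ for probability over $\mathrm{qSC}_p$. All estimates below are uniform in $x$.

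The event $\mathcal E$ requires at least $\delta n/2$ errors, so the law of large numbers settles the case $p<\delta/2$. Next, corrupting one more symbol increases $\Delta(Y,x)$ by $1$ and each $\Delta(Y,z)$ by at most $1$, so rivals remain rivals. Hence $\Pr_p[\mathcal E]$ is nondecreasing in $p$, and we may assume that $\delta/2<p<p_*(\lambda,\delta)$.

By the definition of $p_*$, we have $H_q(p)-M(\delta,p)>-\delta\log_q\tau$. For the value $s$ given by Lemma 8, it follows that
$$c:=\delta\log_q\frac{\tau}{Z(s)}-D(p\|s)>0 .$$
In particular, $Z(s)<\tau$. By (2), Markov's inequality, and Lemma 7,
$$\Pr\nolimits_s[\mathcal E]\le\sum_{w\ge\delta n}A_wZ(s)^w\le\Big(\frac{Z(s)}{\tau}\Big)^{\delta n}q^{o(n)} .$$
Every word $y$ with $|\Delta(y,x)-pn|\le n^{2/3}$ satisfies $W_p(y|x)\le q^{nD(p\|s)+O(n^{2/3})}\,W_s(y|x)$. By Chebyshev's inequality, the other words have total probability $o(1)$ under $\mathrm{qSC}_p$. Therefore
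$$\Pr\nolimits_p[\mathcal E]\le o(1)+q^{nD(p\|s)+o(n)}\Pr\nolimits_s[\mathcal E]\le o(1)+q^{-cn+o(n)}\longrightarrow0 .\qquad∎$$

## References

[AHO25] O. Abawonse, J. Hązła, and R. O'Donnell. Generalized Samorodnitsky noisy function inequalities, with applications to error-correcting codes. arXiv:2508.06940, 2025.

[Gal63] R. G. Gallager. *Low-Density Parity-Check Codes*. MIT Press, 1963.

[Gri60] J. H. Griesmer. A bound for error-correcting codes. *IBM Journal of Research and Development*, 4(5):532–542, 1960.

[HSS21] J. Hązła, A. Samorodnitsky, and O. Sberlo. On codes decoding a constant fraction of errors on the BSC. In *STOC*, pages 1479–1488, 2021.

[KH26] D. Kougang-Yombi and J. Hązła. Weight distribution bounds to relate minimum distance, list decoding, and symmetric channel performance. arXiv:2604.02994, 2026.

[MNS15] E. Mossel, J. Neeman, and A. Sly. Consistency thresholds for the planted bisection model. In *STOC*, 2015.

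[Pol94] G. Poltyrev. Bounds on the decoding error probability of binary linear codes via their spectra. *IEEE Transactions on Information Theory*, 40(4):1284–1292, 1994.

[PSW25] F. Pernice, O. Sprumont, and M. Wootters. List-decoding capacity implies capacity on the $q$-ary symmetric channel. In *STOC*, pages 855–866, 2025. arXiv:2410.20020.

[Sam19] A. Samorodnitsky. An upper bound on $\ell_q$ norms of noisy functions. *IEEE Transactions on Information Theory*, 66(2):742–748, 2019.

[SS65] G. Solomon and J. J. Stiffler. Algebraically punctured cyclic codes. *Information and Control*, 8(2):170–179, 1965.

[SS06] I. Sason and S. Shamai. Performance analysis of linear codes under maximum-likelihood decoding: A tutorial. *Foundations and Trends in Communications and Information Theory*, 3(1–2):1–222, 2006.

[TZ00] J.-P. Tillich and G. Zémor. Discrete isoperimetric inequalities and the probability of a decoding error. *Combinatorics, Probability and Computing*, 9(5):465–479, 2000.

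[WRB20] L. Wasserman, A. Ramdas, and S. Balakrishnan. Universal inference. *Proceedings of the National Academy of Sciences*, 117(29):16880–16890, 2020.
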